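# A quadratic isoperimetric inequality for Stallings' group by three commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that $n^2$, and hence $n^{7/3}$, is an isoperimetric function for Stallings' group. Every word has a sorted form, obtained by deleting letters. Two sorted forms can be merged using three commutators, each lying in a direct product of two free groups. Halving the word then gives the bound.

## 1. Introduction

Let $F_1,F_2,F_3$ be free groups, each of rank two. Let $h\colon F_1\times F_2\times F_3\to\mathbb Z$ send all six basis elements to $1$. Stallings' group [St], in Bieri's description [Bi], is $S=\ker h$.

**Theorem 1.** *The group $S$ is finitely presented. For each finite presentation there is a constant $K$ such that every word of length at most $n$ representing $1$ has area at most $Kn^2$. In particular, $n^{7/3}$ is an isoperimetric function for $S$.*

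### Previous results

Gersten [Ge] proved the bound $n^5$. Baumslag, Bridson, Miller and Short [BBMS] improved it to $n^3$, and Dison, Elder and Riley [DER] to $n^{7/3}$. The optimal bound $n^2$ is due to Dison, Elder, Riley and Young [DERY]. Their proof uses Britton's lemma, dyadic covers of intervals and seven rewriting algorithms.

The simplest earlier proof I know is that of Carter and Forester [CF], which also treats the higher Stallings–Bieri groups. Kropholler and Llosa Isenrich [KL] gave an algebraic generalisation of it. Further extensions are in [ABILM] and [BGM], and the Dehn functions of all finitely presented Bestvina–Brady groups are classified in [CGM].

For $S$, the proof in [CF] takes place in a level set of a product of three trees. It cuts a disc dyadically into triangles and requires:

- a sliced cell structure and an embedding lemma;
- a subdivision of each triangle into seven regions, bounded by eighteen paths of four types whose lengths must be estimated;
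- a three-colouring of the triangulation and choices of monotone lines, so that adjacent triangles fit together;
- a case analysis for the bigons left along the boundary.

### What is new

The contribution of this note is the proof, not the bound. We write $S=(N_1\times N_2\times N_3)\rtimes\mathbb Z^2$ and attach a sorted form to each *word* by deleting letters. Deletion respects concatenation and does not increase length. As a result, the four items above are replaced by an identity in a free group and three swaps of adjacent subwords (Lemma 2). Finite presentability of $S$ comes out of the same argument.

Several ingredients are borrowed. Halving is Gromov's trick [Gr, 5.A″₃], and dyadic arguments also underlie [DERY] and [CF]. The three subgroups $F_i\times F_j$ appear geometrically in [CF]. Generating sets made of kernel and section letters are used in [KL, BGM], and products of normal forms in [ABILM]. Cornulier and Tessera [CT] treat certain metabelian semidirect products two factors at a time.

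### Conventions

Write $|w|$ for the length of a word, and $u\equiv v$ for equality in the free group. Given a set $R$ of relators, $\operatorname{Area}(w)$ is the least number of conjugates of elements of $R^{\pm1}$ whose product is freely equal to $w$. It is $\infty$ if there is no such product.

The *cost* of converting $u$ to $v$ is $\operatorname{Area}(uv^{-1})$. Cost satisfies the triangle inequality, and it is unchanged when the conversion is made inside a longer word.

We use only two standard facts.

1. A finitely presented group has a finite presentation on any finite generating set. For $\alpha\ge1$, having isoperimetric function $n^\alpha$ does not depend on the finite presentation [Br, Proposition 1.3.3].
2. A direct product of finitely many free groups of finite rank has isoperimetric function $n^2$. Indeed, one sorts the letters by factor, using at most $n^2$ swaps, and then cancels freely.

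## 2. Proof of Theorem 1

### Step 1. Three products of two free groups

Choose a basis $t_i,x_i$ of $F_i$ with $h(t_i)=1$ and $h(x_i)=0$. The group $N_i=F_i\cap\ker h$ is generated by the conjugates $t_i^mx_it_i^{-m}$, and $F_i=N_i\rtimes\langle t_i\rangle$. Therefore

$$
S=(N_1\times N_2\times N_3)\rtimes Q,\qquad
Q=\{t_1^{m_1}t_2^{m_2}t_3^{m_3}: m_1+m_2+m_3=0\}.\tag{1}
$$

The elements $a=t_3t_1^{-1}$ and $c=t_3t_2^{-1}$ generate $Q$, and the $Q$-conjugates of $x_i$ generate $N_i$. So $X=\{a,c,x_1,x_2,x_3\}$ generates $S$, and for $i<j$ the elements $a,c,x_i,x_j$ generate

$$S_{ij}=(N_i\times N_j)\rtimes Q .$$

In (1), the exponents $m_i,m_j$ are arbitrary and determine the third exponent. Hence the projection $S_{ij}\to F_i\times F_j$ is an isomorphism.

Choose a finite presentation of each $S_{ij}$ on the generators $a,c,x_i,x_j$. Let $R$ be the union of the three sets of relators. From now on, words are in $X^{\pm1}$ and areas are taken with respect to $R$. By the two standard facts, there is a constant $C$ with the following property.

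> $(\ast)$ If a word of length at most $n$ represents $1$ in $S$ and involves at most two of $x_1,x_2,x_3$, then its area is at most $Cn^2$.

### Step 2. Merging sorted forms

For a word $w$, let $\bar w$ be obtained by deleting all the letters $x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$. Let $w^{(i)}$ be obtained by deleting only the letters $x_j^{\pm1}$ with $j\ne i$. Put

$$
w_i=w^{(i)}\,\bar w^{-1},\qquad \sigma(w)=w_1\,w_2\,w_3\,\bar w .
$$

We call $\sigma(w)$ the *sorted form* of $w$. Each $w_i$ is a word in $a,c,x_i$ of length at most $2|w|$. It represents an element of $N_i\rtimes Q$ with trivial image in $Q$, that is, an element of $N_i$.

**Lemma 2.** *If $w$ is the concatenation $uv$, then converting $\sigma(u)\sigma(v)$ to $\sigma(w)$ costs at most $192\,C|w|^2$.*

*Proof.* Put $v_i'=\bar u\,v_i\,\bar u^{-1}$. This is a word in $a,c,x_i$ of length at most $2|w|$, and it represents an element of $N_i$. Since deletion respects concatenation,

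$$w_i=u^{(i)}v^{(i)}\,\bar v^{-1}\bar u^{-1}\equiv u_i\,v_i' .$$

Hence

$$
\begin{aligned}
\sigma(u)\sigma(v)&\equiv u_1\,u_2\,u_3\;v_1'\,v_2'\,v_3'\;\bar w,\\
\sigma(w)&\equiv u_1\,v_1'\;u_2\,v_2'\;u_3\,v_3'\;\bar w .
\end{aligned}
$$

To pass from the first line to the second, swap $v_1'$ with $u_3$, then $v_1'$ with $u_2$, then $v_2'$ with $u_3$.

Each swap costs the area of a commutator of $u_j$ and $v_i'$ with $i\neq j$. This commutator represents $1$, because $N_i$ and $N_j$ commute. It involves only $a,c,x_i,x_j$, and its length is at most $8|w|$. By $(\ast)$, each of the three swaps costs at most $64\,C|w|^2$. ∎

### Step 3. Halving

We claim that if $n$ is a power of $2$ and $|w|\le n$, then converting $w$ to $\sigma(w)$ costs at most $384\,Cn^2$.

If $n=1$, then $w$ has at most one letter, and the definition gives $\sigma(w)\equiv w$. If $n>1$, write $w=uv$ with $|u|,|v|\le n/2$, and convert

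$$uv\ \longrightarrow\ \sigma(u)\sigma(v)\ \longrightarrow\ \sigma(w).$$

By induction and Lemma 2, this costs at most $2\cdot384\,C(n/2)^2+192\,Cn^2=384\,Cn^2$. This proves the claim.

Now let $w$ be a nonempty word representing $1$, and let $n$ be the power of $2$ with $|w|\le n<2|w|$. The relators in $R$ hold in $S$, so $\sigma(w)=w_1w_2w_3\bar w$ also represents $1$. Its four factors represent elements of $N_1,N_2,N_3,Q$ respectively, so by (1) each of them represents $1$. By $(\ast)$, their areas total at most $3C(2n)^2+Cn^2=13\,Cn^2$. Thus

$$\operatorname{Area}(w)\le 397\,Cn^2\le 1588\,C|w|^2 .$$

So $\langle X\mid R\rangle$ is a finite presentation of $S$ with isoperimetric function $n^2$. By the first standard fact, the same bound holds, with another constant, for every finite presentation of $S$. ∎

## 3. Complements

The proof of Theorem 1 does not depend on this section.

### The usual presentation

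The papers [DER, DERY] work with the presentation

$$\langle\, a,b,c,d,s\mid [a,c],\,[a,d],\,[b,c],\,[b,d],\ s^a=s^b=s^c=s^d\,\rangle,\tag{2}$$

where $s^y=y^{-1}sy$. Our proof recovers it. Change the free basis $X$ by setting $b=x_1a$, $d=x_2c$ and $s=x_3$. The projections in Step 1 show that

$$
\begin{aligned}
S_{12}&=F(a,b)\times F(c,d),\\
S_{13}&=F(ac^{-1},bc^{-1})\times F(c,s),\\
S_{23}&=F(ca^{-1},da^{-1})\times F(a,s).
\end{aligned}
$$

Take $R$ to consist of the commutation relations of these three products. Together they say exactly that $a,b$ commute with $c,d$ and that $s^a=s^b=s^c=s^d$. So (2) presents $\ker h$, and Theorem 1 holds whichever description is taken as the definition of $S$.

### Any number of factors

The argument used little about $S$ beyond the decomposition (1).

**Theorem 3.** *Let $G=(N_1\times\dots\times N_k)\rtimes Q$, where $k\ge2$ and $Q$ normalises each $N_i$, and let $\alpha>1$. If every $(N_i\times N_j)\rtimes Q$ with $i<j$ is finitely presented with isoperimetric function $n^\alpha$, then so is $G$.*

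*Proof.* The groups $Q$ and $N_i\rtimes Q$ are quotients of the given groups, so they are finitely generated. Replace $\{a,c\}$ by a finite generating set $X_0$ of $Q$. Replace $x_i$ by a finite set $X_i\subset N_i\smallsetminus\{1\}$ such that $X_0\cup X_i$ generates $N_i\rtimes Q$. Choose $R$ as in Step 1. Then $(\ast)$ holds, with bound $Cn^\alpha$, for words involving at most two of $X_1,\dots,X_k$.

Define $\sigma(w)=w_1\cdots w_k\bar w$ as in Step 2. The proof of Lemma 2 now makes one swap for each pair $i<j$. It therefore costs at most $D|w|^\alpha$, where $D=\binom k2 8^\alpha C$.

Put $E=D/(1-2^{1-\alpha})$, so that $2E(n/2)^\alpha+Dn^\alpha=En^\alpha$. The induction in Step 3 then converts $w$ to $\sigma(w)$ at cost at most $En^\alpha$. If $w$ represents $1$, so does each of the $k+1$ factors of $\sigma(w)$. By $(\ast)$, their areas total at most $(k+1)C(2n)^\alpha$. ∎

For example, let $k\ge3$ and consider the Stallings–Bieri group $\ker(F_1\times\dots\times F_k\to\mathbb Z)$. It decomposes as in (1). Forgetting one coordinate other than $i$ and $j$ identifies $(N_i\times N_j)\rtimes Q$ with $F_i\times F_j\times\mathbb Z^{k-3}$. Theorem 3 therefore also recovers Carter and Forester's quadratic bound for all of these groups.
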